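# When Exactly Matching Cell and Cable Responses Conceal Different Nonlinear Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardiac models are commonly checked in single cells and cables before they are used in tissue. Recent simulations of the Fenton–Karma model showed that a few such checks can agree approximately while two-dimensional dynamics differ. I prove that the agreement can be exact and exhaustive. For every smooth dissipative ionic model with a voltage-sensitive gate, and every bound on the stimulus, the set of reachable cell states grows strictly from each dimension $d\ge1$ to the next. The model therefore has a twin, with the same variables, whose solutions are identical under every protocol in dimension at most $d$. In dimension $d+1$, the twin can be locked permanently onto an arbitrarily prescribed voltage signal. For the Fenton–Karma model itself, I give an explicit set of states that a sheet reaches and no cable does, even when voltage resets are allowed. One protocol then leaves the original permanently unexcited and its twin permanently active. Conversely, single-cell tests decide voltage equivalence in all dimensions if their amplitude is unrestricted or the kinetics are analytic.

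## I. Introduction

Confidence in a cardiac simulation rests on comparisons with reference results. These range from action potentials and restitution curves to tissue benchmarks [1]. Cell and cable comparisons are the cheapest, so it matters how much they can certify.

Restitution curves alone are known to be insufficient, because electrotonic effects and memory also influence tissue behavior [2,3]. The closest earlier work is by De Coster [4], who exchanged two recovery time constants of the Fenton–Karma model [2,5]. His simulations show small discrepancies $\Delta_0,\Delta_1$ in selected cell and cable observables, and large discrepancies $\Delta_2$ in spiral-wave dynamics. He notes that other low-dimensional protocols may expose the exchange. This leaves open whether a sufficiently thorough set of cell and cable tests would always succeed.

Here I show that it need not. I obtain $\Delta_0=\Delta_1=0$ for all observables and all protocols of bounded amplitude, together with a permanent discrepancy in two dimensions. The result holds for a general class of models and recurs in every higher dimension. That a reaction term is probed only at the values attained by solutions is familiar from inverse problems [6,7]. The new point is that these values depend strictly on the dimension. All results are analytical, and the proofs are in the End Matter.

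## II. Methods and results

### A. General principle

Consider a monodomain model with voltage $u$ and nondiffusing gates $z\in\mathbb R^m$:

$$
\partial_tu=\nabla^2u+f(u,z)+I(x,t),\qquad \partial_tz=g(u,z),\qquad x\in\mathbb R^d. \tag{1}
$$

The diffusion coefficient is scaled to one, and $d=0$ is a single cell. Solutions start from a uniform equilibrium and are understood through Duhamel's formula, with voltage bounded on finite time intervals. Rings and cables with no-flux ends are included by unfolding them onto $\mathbb R$.

Fix $I_-\le0\le I_+$ with $A=I_+-I_->0$. A *protocol* is any measurable current with values in $[I_-,I_+]$. Its duration and its spatial and temporal complexity are unrestricted. Let $\mathcal R_d$ be the closure of the set of states $(u,z)(x,t)$ produced by all protocols in dimension $d$. Adding an idle coordinate shows that $\mathcal R_d\subset\mathcal R_{d+1}$. I assume:

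- **(H1)** The kinetics are $C^1$, and every $\mathcal R_d$ is bounded.
- **(H2)** The derivative $\partial_ug_1$ does not vanish on $\mathcal R_d$.

The Hodgkin–Huxley and FitzHugh–Nagumo models [8,9] satisfy both conditions. They have arbitrarily large invariant rectangles and a gate with monotone voltage dependence. Some condition like (H2) is needed: if $g$ is independent of $u$, the gates stay at rest and the comparison principle gives $\mathcal R_d=\mathcal R_0$.

A *signal* is a smooth function $V:\mathbb R\to\mathbb R$ with $V$ and $V'$ bounded, such as an endless train of action potentials.

**Theorem 1.** *Let $d\ge1$ and assume (H1) and (H2). Then*

$$
\boxed{\mathcal R_d\subsetneq\mathcal R_{d+1}.} \tag{2}
$$

*Moreover, for every signal $V$ and every $\varepsilon>0$ there is a twin model of the form (1), with the same variables and smoothness, such that:*

*(i) The two models have identical solutions for every protocol in every dimension at most $d$.*

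*(ii) There are a protocol on $\mathbb R^{d+1}\times[0,T]$ and a site $X_0$ such that, whatever protocol follows, the twin's voltage satisfies*

$$
|\tilde u(X_0,t)-V(t-T)|\le\varepsilon\quad\text{for all large }t. \tag{3}
$$

### B. Concrete example

#### 1. Model and parameter conventions

The Fenton–Karma model has discontinuous kinetics and needs a separate argument. With $p=\Theta(u-u_c)$, it reads

$$
\begin{aligned}
f&=\frac{pv(u-u_c)(1-u)}{\tau_d}-\frac{(1-p)u}{\tau_0}-\frac p{\tau_r}+w\,j(u),\qquad j(u)=\frac{1+\tanh k(u-u_c^{si})}{2\tau_{si}},\\
\partial_tv&=\frac{(1-p)(1-v)}{\tau_v^-(u)}-\frac{pv}{\tau_v^+},\qquad
\partial_tw=\frac{(1-p)(1-w)}{\tau_w^-}-\frac{pw}{\tau_w^+}.
\end{aligned} \tag{4}
$$

The initial state is $(u,v,w)=(0,1,1)$. The time constant $\tau_v^-$ switches between $\tau_{v1}^-$ and $\tau_{v2}^-$ at $u=u_v$. Let $\tau_*$ be its value above $u_v$, so that both published conventions are covered.

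Let $u_s$ be the voltage used for reset stimuli. I assume positive time constants and

$$
0<u_v<u_c<u_s/2,\qquad j(u_c)<\min(u_c/\tau_0,\,1/\tau_r). \tag{5}
$$

The second condition says that the net current at threshold is outward. Typical values satisfy (5) by a wide margin, for example $u_s=0.5$, $u_c=0.13$, $u_v=0.04$, $u_c^{si}=0.85$, $k=10$ and $(\tau_0,\tau_r,\tau_{si})=(12.5,33,29)$ ms.

At $u=u_c$, I allow $p$ to take any value in $[0,1]$. I do not assume general existence or uniqueness for step kinetics, so the statements below specify which solutions they concern.

#### 2. Observables and protocols

The entire field $(u,v,w)$ may be observed. Fix a voltage window $W=[u_{\min},u_{\max}]$ with $2u_c-u_s<u_{\min}<0$ and $u_{\max}>u_s$. Let $J$ bound $|f|$ for $u\in W$ and $v,w,p\in[0,1]$. Fix any $I_0\ge4J$ and any $\ell>0$.

An *experiment* keeps the voltage in $W$ and may combine two kinds of stimulus:

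- any measurable current with values in $[-2I_0,I_0]$;
- instantaneous resets of $u$ to $u_s$, at times at least $\ell$ apart, on the whole medium or on unions of intervals whose endpoints are at least $\ell$ apart after unfolding.

The constants $I_0$, $u_{\max}$ and $1/\ell$ may be arbitrarily large. The class thus includes pacing and restitution tests by resets, as used in Ref. [4].

**Theorem 2.** *Assume (5), and fix a signal $V$ and $\varepsilon>0$. For every sufficiently small $\delta>0$, set*

$$
h=0.9\,I_0\,\delta\log(1/\delta),\qquad \Omega=\{u<u_c-h,\ \ v<1-e^{-\delta/\tau_*}\}. \tag{6}
$$

*There is a three-variable twin whose kinetics, within $W\times[0,1]^2$, differ from (4) only in the equation for $v$ on $\Omega$, such that:*

*(i) No cell or cable experiment reaches $\Omega$. The two models have exactly the same solutions in all these experiments.*

*(ii) There is a protocol on $\mathbb R^2$, made of one uniform reset and a current in $[-2I_0,I_0]$ that ends at a time $T$, with two properties. Every solution of (4) eventually stays below $u_c$ everywhere. The twin has a solution on $[0,T]$ that reaches $\Omega$, and every continuation of it satisfies (3).*

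The proof also applies if the steps are replaced by Lipschitz ramps of width at most $\delta$ just below $u_c$ and $u_v$. Solutions then exist and are unique, and the qualifications in (ii) disappear.

### C. Observable agreement and dynamical discrepancies

For a train of action potentials $V$, Theorem 2 gives

$$
\boxed{\Delta_0=0,\qquad\Delta_1=0,\qquad\text{finite versus infinite activity duration in two dimensions.}}
$$

The mechanism is focusing. In a cable with bounded sources, the voltage can fall by at most about $\delta\log(1/\delta)/\sqrt{2\pi e}$ in a short time $\delta$, per unit of source range. A collapsing circular stimulus attains the larger constant $1/e$. The gate $v$ records the time since repolarization began, so the faster fall produces a state that cables never visit.

The exchange studied in Ref. [4] is not exactly invisible. Suppose a cell spends subthreshold times $t_a$ above $u_v$ and $t_b$ below $u_v$ between two beats. The exchange shifts $\log(1-v)$ by $\pm(t_a-t_b)(1/\tau_{v1}^--1/\tau_{v2}^-)$. A second beat therefore detects it unless $t_a=t_b$.

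There are also general limits to concealment. For a continuous voltage history $\varphi$ starting at rest, let $\mathcal J[\varphi]$ denote the value of $f$ when the gates are driven by $\varphi$. This is the voltage-clamp response [8].

**Proposition 3.** *Consider two models with globally Lipschitz kinetics and the same resting voltage. Their numbers of gates may differ.*

*(a) Let $u_1$ be a solution of the first model in any dimension. Suppose $|\mathcal J_1[\varphi]-\mathcal J_2[\varphi]|\le\varepsilon$ for all its local histories $\varphi=u_1(x,\cdot)$. Under the same protocol,*

$$
|u_1-u_2|\le\varepsilon(e^{Lt}-1)/L,
$$

*where $L$ is a maximum-norm Lipschitz constant of the second model.*

*(b) If the single-cell voltages agree for all piecewise constant currents of unrestricted amplitude, the voltages agree for every protocol in every dimension. For real-analytic kinetics, agreement for currents in $[I_-,I_+]$ suffices.*

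Thus Theorem 1 would be false without the amplitude bound, and also with analytic twins.

## III. Discussion

Adding more cell and cable tests within a fixed stimulus range cannot certify a general smooth implementation for use in tissue. Agreement on sheets likewise cannot certify three-dimensional behavior. Proposition 3(a) suggests a remedy: record voltage histories in the dimension of interest, and replay them as voltage clamps on both implementations.

These are worst-case results. The twins are constructed for the purpose, depend on the stimulus range, and lie outside the original parameter family. The unvisited region may be thin, and the protocols that reach it are finely tuned. The persistent activity is a localized focus, so the theorems do not establish the spiral-wave statistics of Ref. [4]. They show that the gap between low-dimensional agreement and dynamical equivalence remains when the tests are exact and exhaust the available stimuli.

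# End Matter

## A. Heat-kernel estimates

Write $G_n(X,s)=(4\pi s)^{-n/2}e^{-|X|^2/4s}$ and $\kappa_n=s\|\partial_sG_n(\cdot,s)\|_1$. For a standard normal variable $\xi$,

$$
\kappa_1=\tfrac12\mathbb E|\xi^2-1|=2/\sqrt{2\pi e}.
$$

Log-Lipschitz estimates for parabolic equations are well known; see, e.g., Ref. [10]. I need the explicit constant.

**Lemma 1.** *Let a bounded function $u$ solve $\partial_tu-\nabla^2u=S$ on $\mathbb R^n\times[t-\ell,t+\tau]$, where $0<\tau<1/e$ and $S$ takes values in an interval of length $\Sigma$. Then*

$$
|u(X,t+\tau)-u(X,t)|\le\tfrac12\kappa_n\Sigma\,\tau\log(1/\tau)+C\tau,
$$

*and $u(\cdot,t)$ is $C$-Lipschitz. The constant $C$ depends only on $n$, $\ell$ and bounds for $|u|$ and $|S|$.*

*Proof.* Apply Duhamel's formula from time $t-\ell$. The initial data and the source after time $t$ contribute $O(\tau)$ to the increment. The remainder is

$$
\int_0^\ell[G_n(\cdot,r+\tau)-G_n(\cdot,r)]*S(\cdot,t-r)\,dr.
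$$

The bracket has integral zero, so the midpoint of the range may be subtracted from $S$. Its $L^1$ norm is at most $\kappa_n\log(1+\tau/r)$, and $\int_0^\ell\log(1+\tau/r)\,dr=\tau\log(1/\tau)+O(\tau)$. The spatial bound follows from $\|\nabla G_n(\cdot,r)\|_1=O(r^{-1/2})$. ∎

For $0<s<1$, define

$$
K_n(X,s)=G_n(X,s)-\int_0^sG_n(X,\sigma)\,d\sigma,\qquad \nu_n=\int_0^1\!\!\int(K_n)_-\,dX\,ds.
$$

Here $(K_n)_-=\max(-K_n,0)$. The total integral of $K_n$ is $1/2$.

**Lemma 2.** *For $d\ge1$, $\gamma:=\nu_{d+1}-\nu_d>0$.*

*Proof.* For $n=d+1\ge2$,

$$
\frac{K_n}{G_n}=1-\int_0^s(s/\sigma)^{n/2}\exp\!\Big[-\frac{|X|^2}4\Big(\frac1\sigma-\frac1s\Big)\Big]d\sigma
$$

increases strictly from $-\infty$ to $1$ as $|X|$ goes from $0$ to $\infty$. Hence $K_{d+1}<0$ exactly on a ball $|X|<\rho(s)$, with $0<\rho(s)<\infty$.

Since $K_d(x,s)=\int K_{d+1}(x,y,s)\,dy$, we have $(K_d)_-\le\int(K_{d+1})_-\,dy$. The inequality is strict for $|x|<\rho(s)$, where $K_{d+1}$ takes both signs as $y$ varies. Integrate over $x$ and $s$. ∎

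## B. Construction of the twin

Both theorems use the same construction. Start from kinetics and constants $B,Z>0$ with the following properties: $f+u$ is bounded, $|g_1|\le B$, $g_1=0$ for $z_1\ge Z$, and the gate equation keeps $z_1$ in $[-Z,Z]$.

Let $\chi(u,z_1)\in[0,1]$ be smooth, nondecreasing in $z_1$, and equal to one for $z_1\ge Z$ throughout the attainable voltage range. Let $\psi$ increase smoothly from $0$ on $(-\infty,4]$ to $1$ on $[5,\infty)$. The twin is

$$
\begin{aligned}
\partial_t\tilde u&=\nabla^2\tilde u+f+H\psi(\tilde z_1/N)\,[V(\tilde z_1/N)-\tilde u]+I,\\
\partial_t\tilde z&=g+N\chi(\tilde u,\tilde z_1)\,\mathbf e_1,
\end{aligned} \tag{7}
$$

with $N\ge B+Z$ and $H>0$. I call $N\chi$ the *drive*.

The maximum principle bounds $|\tilde u|$ independently of $N$ and $H$. Also, $\tilde z_1/N$ grows at rate at most two. The $H$ term therefore stays off for one time unit after any instant at which $\tilde z_1\le Z$ everywhere.

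**Lemma 3.** *Fix $\eta>0$ and $0<\delta\le1/4$ with $12\delta\sup|V'|\le\varepsilon$. Let $N$ be sufficiently large. Suppose a solution of (7) on $\mathbb R^n\times[0,T]$, with $T\ge2$, and a ball $\mathcal B$ satisfy:*

*(a) The drive vanishes everywhere before $T-1/2$, and there is no reset after $T-2$.*

*(b) The drive vanishes on $\mathcal B$ before $T-\delta$.*

*(c) At some $t_0\in[T-\delta,T]$, we have $\chi(u',\tilde z_1)=1$ on $\mathcal B$ whenever $|u'-\tilde u|\le\eta$.*

*Then, for sufficiently large $H$, every continuation under admissible currents satisfies (3) at the center $X_0$ of $\mathcal B$.*

*Proof.* By (a), the $H$ term is off until $T+1/2$. In particular, the solution on $[0,T]$ and the radius $r$ of $\mathcal B$ do not depend on $H$.

Lemma 1 provides $\tau\in(0,\delta]$, independent of $N$, such that $\tilde u$ changes by at most $\eta$ on $[t_0,t_0+\tau]$. Take $N>B+2Z/\tau$. On $\mathcal B$, the gate $\tilde z_1$ then increases at rate at least $N-B$, which keeps $\chi=1$. Thus $\tilde z_1\ge Z$ at time $t_0+\tau$, and $\partial_t\tilde z_1=N$ from then on.

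By (b), $0\le\tilde z_1/N\le Z/N+4\delta$ at that time. Since $|t_0+\tau-T|\le\delta$ and $Z/N\le\delta$,

$$
|\tilde z_1/N-(t-T)|\le6\delta\quad\text{on }\mathcal B\text{ for }t\ge t_0+\tau.
$$

For $t\ge T+7$, the error $\omega=\tilde u-V(t-T)$ therefore satisfies

$$
|\omega|\le C_1,\qquad |(\partial_t-\nabla^2+H)\omega|\le H\varepsilon/2+C_2
$$

on $\mathcal B$, with constants independent of $H$. By comparison,

$$
|\omega|\le\frac\varepsilon2+\frac{C_2+2nC_1/r^2}H+C_1\frac{|X-X_0|^2}{r^2}+C_1e^{-H(t-T-7)}.
$$

At $X_0$, this is less than $\varepsilon$ for large $H$ and $t$. ∎

## C. Proof of Theorem 1

**Normalization.** Multiply $f+u$ and $g$ by a smooth compactly supported cutoff equal to one near $\mathcal R_d$. No solution in dimension at most $d$ changes. Choose $Z$ so that the cutoff vanishes for $|z_1|\ge Z-1$.

The set $\mathcal R_d$ is compact and connected. After changing the sign of $z_1$ if necessary, $-\partial_ug_1$ is bounded above and below on it by positive constants. For large $\lambda$, put

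$$
\Phi=u+\lambda z_1,\qquad M=\max_{\mathcal R_d}\Phi.
$$

Choose a $d$-dimensional protocol $I$ whose solution $U=(u,z)$ has $\Phi(U(0,T))>M-\lambda^{-2}$. Prefixing a period of rest ensures $T\ge2$. Set

$$
a=-\partial_ug_1(U(0,T)),\qquad \delta=1/(\lambda a),\qquad \eta=A\gamma\delta/2.
$$

All error terms below refer to $\lambda\to\infty$ and are uniform in these choices.

**Gain from one more dimension.** Regard $I$ and $U$ as functions on $\mathbb R^{d+1}$. Let $\hat I=I$ before $T-\delta$. For $0<s<\delta$, define

$$
\hat I(X,T-s)=\begin{cases}I_-,&|X|<\sqrt\delta\,\rho(s/\delta),\\ I_+,&\text{otherwise.}\end{cases}
$$

This is the bang-bang choice of optimal control [11] for the kernel $K_{d+1}$.

Let $\tilde U$ be the solution under $\hat I$, allowing an extra term $q\ge0$ in the $z_1$ equation during $[T-\delta,T]$. Suppose $Q(X)=\int q\,dt=O(\delta)$ uniformly in $X$. I claim that, for large $\lambda$,

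$$
\Phi(\tilde U(0,T))>M+\eta. \tag{8}
$$

The voltage sources are bounded, so $\tilde u-u=O(\delta)$. Gronwall's inequality gives $\tilde z-z=O(Q(X)+\delta^2)$. Hence $f(\tilde U)-f(U)=O(\delta)$, and

$$
\tilde u-u=\phi+O(\delta^2),
$$

where $\phi$ solves the heat equation with source $\hat I-I$ and zero data at $T-\delta$.

By Lemma 1, both $U(0,t)$ and $\tilde U(0,t)$ are within $o(1)$ of $U(0,T)$ on this interval. Consequently,

$$
(\tilde z_1-z_1)(0,T)=Q(0)[1+O(\delta)]-a\int_{T-\delta}^T\phi(0,t)\,dt+o(\delta^2).
$$

The first term is nonnegative. Using $\lambda a=1/\delta$, Duhamel's formula and parabolic rescaling,

$$
\begin{aligned}
\Phi(\tilde U(0,T))-\Phi(U(0,T))
&\ge\phi(0,T)-\frac1\delta\int_{T-\delta}^T\phi(0,t)\,dt-o(\delta)\\
&=\delta\int_0^1\!\!\int K_{d+1}(X,s)\,(\hat I-I)(\sqrt\delta X,T-\delta s)\,dX\,ds-o(\delta).
\end{aligned}
$$

The integral involving $\hat I$ equals $I_+/2+A\nu_{d+1}$. Since $I$ is independent of the last coordinate, its integral reduces to one against $K_d$ and is at most $I_+/2+A\nu_d$. The gain is thus at least $A\gamma\delta-o(\delta)$. As $\lambda^{-2}=O(\delta^2)$, this proves (8).

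For $q=0$, the solution stays within $O(\delta)$ of $\mathcal R_d$, where the cutoff is inactive. Thus (8) proves (2).

**The twin.** Use (7) with $\chi$ a nondecreasing function of $\Phi$, equal to zero for $\Phi\le M$ and one for $\Phi\ge M+\eta/2$. For large $\lambda$, boundedness of the voltage ensures $\chi=1$ when $z_1\ge Z$. Both added terms vanish on $\mathcal R_d$, so uniqueness gives (i).

Apply $\hat I$ to the twin. Its solution equals $U$ until $T-\delta$, and the $H$ term is off through $T$. Suppose $\Phi(\tilde U)\le M+\eta$ everywhere during $[T-\delta,T]$.

At a site where the drive acts, $\Phi\ge M$ when it first acts, and $\Phi\le M+\eta$ at $T$. Since $\tilde u$ is bounded, $\tilde z_1$ increases by at most $O(1/\lambda)$ between these times. The integrated drive is therefore at most $O(1/\lambda)+B\delta=O(\delta)$, uniformly in $N$. Now (8) contradicts the supposition.

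By continuity, $\Phi(\tilde U)>M+\eta$ on some ball at some $t_0\in[T-\delta,T]$. Lemma 3, with margin $\eta/2$, gives (ii). The constants are chosen in the order $\lambda$, $N$, $H$. ∎

**Bounded gates.** In (7), the triggered gate runs as an unbounded clock. This can be avoided if $m\ge2$ and $V$ has period $2\pi/\alpha$. Put $\zeta=z_1-4N-3+iz_2$. Across the strip $4N\le z_1\le4N+1$, interpolate convexly from the drive to

$$
\dot\zeta=i\alpha\zeta+\alpha(1-|\zeta|^2)\zeta.
$$

For $\operatorname{Re}\zeta\le-2$, both fields increase $z_1$ and decrease $|\zeta|$. Triggered gates therefore cross the strip and approach the unit circle, with $\arg\zeta$ advancing at rate $\alpha$. In the $H$ term, use $V(\arg\zeta/\alpha)$ and a cutoff near $|\zeta|=1$. Continuity makes the phases arbitrarily close on a smaller ball. The same comparison then gives (3) up to a time shift, with all variables bounded.

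## D. Proof of Theorem 2

**The twin.** Set $z_1=-v$ and $Z=2$. In $f$, clip $u$ to $W$ and $v$ to $[0,1]$, and subtract the difference between $u$ and its clipped value. Multiply the right side of the $v$ equation by a smooth cutoff equal to one for $v\ge-1$ and zero for $v\le-2$.

Use (7), with $\chi$ vanishing outside $\Omega\cup\{v<-1\}$ and equal to one on

$$
\{v\le-2\}\ \cup\ \{u\le u_c-h-\delta/2,\ \ v\le0.995\,\delta/\tau_*\}. \tag{9}
$$

This is possible for small $\delta$. While the $H$ term is off and $u\in W$, the ionic source is bounded by $J$ in both models.

**Resets cannot accelerate a subthreshold fall.** Consider a cable, extended to negative times by $u=0$ with zero source. Let a reset on $E$ occur at time $t_j$, and let $u^-$ be the voltage just before it. By Lemma 1, $\theta=u_s-u^-$ is $L$-Lipschitz with a uniform constant $L$. Until the next reset,

$$
u(x,t_j+s)=\bar u(x,t_j+s)+P(x,s),\qquad P(x,s)=\int_EG_1(x-y,s)\,\theta(y)\,dy.
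$$

Here $\bar u$ is bounded and continues the pre-reset voltage with the same source as $u$. I claim that

$$
\partial_sP(x,s)\ge-C\quad\text{whenever }u(x,t_j+s)\le u_c. \tag{10}
$$

Only small $s$ needs attention, since $|\partial_sP|=O(1/s)$. With $\mu=\int_EG_1(x-y,s)\,dy$,

$$
u(x,t_j+s)=(1-\mu)u^-(x)+\mu u_s+O(\sqrt s). \tag{11}
$$

Recall that $(u_{\min}+u_s)/2>u_c$. Thus $u\le u_c$ forces $\mu\le1/2-c$ and $\theta(x)\ge c$ for a uniform $c>0$.

Let $D=\operatorname{dist}(x,E)$. Each interval of $E$ has length at least $\ell$, so $\mu\ge1/2-D/\sqrt{4\pi s}-o(1)$. Hence $D\ge c'\sqrt s$ for a uniform $c'>0$.

Integrate $\partial_sP=\int_E\partial_y^2G_1(x-y,s)\,\theta(y)\,dy$ by parts. All endpoints except the nearest one, $y_0$, are at distance at least $\ell/2$ and contribute $O(1)$ in total. The remaining integral has size at most $2LG_1(D,s)$. Therefore

$$
\partial_sP\ge G_1(D,s)\Big[\frac{D\,\theta(y_0)}{2s}-2L\Big]-C.
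$$

If $D\ge c/(2L)$, the first term is uniformly bounded. Otherwise $\theta(y_0)\ge c/2$, and the bracket is positive for small $s$ because $D\ge c'\sqrt s$. This proves (10).

Equation (11) also shows that, at a reset, $u(x,\cdot)$ either is continuous or jumps to a value above $u_c$. I take it to be right-continuous.

**Cables avoid $\Omega$.** Suppose a site first reaches $\overline\Omega$ at time $t$, with the $H$ term off up to then. Until $t$, its gate $v$ obeys (4). Since $v<1$, the site has previously reached the level $u_c-\delta$. Let $t_1$ be the last time it did so. The voltage has no jump on $[t_1,t]$, equals $u_c-\delta$ at $t_1$, and is lower afterwards.

Let $\tau\le\min(\delta,t-t_1)$. Use the decomposition above for the last reset up to $t_1+\tau$, if there is one. For $\delta\le\ell/2$, the function $\bar u$ has evolved without resets for at least $\ell/2$ before $t_1$. Its source range has length at most $3I_0+2J\le3.5I_0$, and $3.5/\sqrt{2\pi e}<0.85$. Lemma 1 and (10) give

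$$
u(x,t_1+\tau)\ge u_c-0.85\,I_0\delta\log(1/\delta)-C\delta>u_c-h
$$

for small $\delta$. It follows that $t>t_1+\delta$.

During $(t_1,t_1+\delta]$, we have $p=0$ and $u>u_c-h>u_v$. Thus $v(x,t_1+\delta)\ge1-e^{-\delta/\tau_*}$. The gate increases strictly from then until $t$, contradicting membership in $\overline\Omega$.

The drive therefore cannot act while the $H$ term is off. Iterating over unit time intervals shows that neither ever acts. The argument applies to solutions of either model, and single cells are uniform cables. This proves (i).

**A sheet reaches $\Omega$.** By (5), there are $\beta,\varepsilon_0>0$ such that $f\le-\beta$ for $|u-u_c|\le\varepsilon_0$ and all $v,w,p\in[0,1]$. Take this band inside $(u_v,u_s)$. Put

$$
S_+=I_0-J,\qquad S_-=-2I_0+J,\qquad \Sigma=S_+-S_-\ge2.5I_0,\qquad b=\Sigma/e-S_+>0.
$$

Fix $0<s_0\le1/2$ with $(b+2I_0+J)s_0\le\varepsilon_0/2$.

I prescribe the total voltage source $S$. It determines the voltage, and hence the twin's gates and ionic source $\tilde f$. The applied current is then $I=S-\tilde f$. This lies in $[-2I_0,I_0]$ whenever $S\in[S_-,S_+]$.

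First reset the whole sheet to $u_s$. Use $S=S_-$ to lower it to a level $u_0\in(u_c,u_c+bs_0)$ specified below. Hold it there with $S=0$ for at least two time units, and until $v\le\delta^2$. Finally, for $0<s<s_0$, set

$$
S(X,T-s)=\begin{cases}S_+,&|X|^2<4s,\\ S_-,&|X|^2\ge4s.\end{cases}
$$

The voltage remains in the band during this last stage. The drive cannot start before $T-s_0$, so the $H$ term is off through $T$.

The mass of $G_2(\cdot,s-\tau)$ outside $|X|^2<4s$ is $e^{-s/(s-\tau)}$. Therefore

$$
\tilde u(0,T-\tau)=u_0+\int_\tau^{s_0}\big[S_+-\Sigma e^{-s/(s-\tau)}\big]ds.
$$

Subtracting the value at $\tau=0$ gives

$$
y(\tau):=\tilde u(0,T-\tau)-\tilde u(0,T)=b\tau+\frac\Sigma e\int_0^{s_0-\tau}(1-e^{-\tau/r})\,dr. \tag{12}
$$

Let $\delta'=0.99\delta$ and

$$
Y=\frac\Sigma e\int_0^{s_0/2}(1-e^{-\delta'/r})\,dr=\frac\Sigma e\,\delta'\log(1/\delta)+O(\delta).
$$

Since $2.5\times0.99/e>0.91$, we have $h+\delta<Y<bs_0/2$ for small $\delta$. Equation (12) then gives $y(\tau)>Y$ for $\delta'\le\tau\le s_0$: use the integral when $\tau\le s_0/2$, and the term $b\tau$ otherwise.

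Choose $u_0=u_c-Y+bs_0$. Then $\tilde u(0,T)=u_c-Y$, while $\tilde u(0,t)>u_c$ for $0<t\le T-\delta'$. By continuity, there is a disc about the origin on which

$$
\tilde u>u_c\ \text{ until }T-\delta',\qquad \tilde u(X,T)<u_c-h-\delta.
$$

On this disc the drive vanishes and $v$ decreases until $T-\delta'$. Afterwards, $\partial_tv\le1/\tau_*$ whenever $v\ge0$. Hence

$$
v(X,T)\le\delta^2+\delta'/\tau_*\le0.995\,\delta/\tau_*
$$

for small $\delta$. By (9), Lemma 3 applies with $t_0=T$ and margin $\delta/2$. This gives (3).

**The original stops firing.** Apply the same reset and current to (4), with $I=0$ after $T$. Until $T-s_0$, the prescribed voltage is strictly above threshold, where the kinetics are locally Lipschitz. Every solution therefore coincides with it.

The source bound $2I_0+J$ and the choice of $s_0$ then give $|u-u_c|\le\varepsilon_0/2$ at time $T$. Since $f\le-\beta$ in the band, comparison yields

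$$
u(X,t)\le\max\{u_c+\varepsilon_0/2-\beta(t-T),\ u_c-\varepsilon_0/2\}\qquad(t\ge T).
$$

From time $T+\varepsilon_0/\beta$ onward, the whole sheet is below threshold. This proves (ii). ∎

## E. Proof of Proposition 3

The arguments are standard ones from voltage clamping and analytic realization theory [8,12].

(a) Drive the second model's gates with $u_1$. The resulting pair solves the second model up to a voltage source of size at most $\varepsilon$. Heat flow does not increase the maximum norm, so Gronwall's inequality gives the bound.

(b) Continuous dependence extends the single-cell agreement to all locally bounded measurable currents. For a smooth history $\varphi$, the current $\varphi'-\mathcal J_1[\varphi]$ produces $\varphi$ in the first model, and therefore in the second. Hence $\mathcal J_1[\varphi]=\mathcal J_2[\varphi]$. Uniform approximation extends this to continuous histories, and (a) applies with $\varepsilon=0$.

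For analytic kinetics, fix the switching times of a piecewise constant current. The voltage at any given time is a real-analytic function of the step heights. Agreement on a cube of heights therefore implies agreement for all heights. ∎
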